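\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\eps{\varepsilon}
\def\half{\tfrac12}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\dd{\,{\rm d}}

\title{EDGE-ISOPERIMETRY IN JOHNSON GRAPHS\\ USING QUANTILE FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kleitman--West problem asks for the smallest edge boundary of a
family of $N$ vertices in the Johnson graph of $k$-subsets of an
$n$-set. We treat it by representing sets by their quantile
functions, which turns the boundary into a Gini mean difference.
This leads to an isoperimetric inequality valid for all $n$ and $k$.
It shows that the family of all $k$-subsets of an $m$-set is optimal
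whenever it holds at least half of the vertices. The continuous form
of the problem, which concerns the quantile process of a Dirichlet
distribution, is thereby solved in every dimension. For each fixed
$k$ we go on to determine the minimum asymptotically for all sizes
$N$, and exactly for all but a vanishing proportion of them.

\medskip
\noindent{\bf Keywords:}
Dirichlet quantile process;
Edge-isoperimetric inequality;
Gini mean difference;
Johnson graph;
Kleitman--West problem;
Shifted families.
\end{abstract}

\section{Introduction and summary}

Call two $k$-subsets of $[n]=\{1,\ldots,n\}$ neighbours if they have
$k-1$ common elements. This defines the Johnson graph $J(n,k)$, with
$M=\binom nk$ vertices. For a family $\cA$ of $k$-sets, let
$\partial(\cA)$ be the number of edges between $\cA$ and its
complement. The Kleitman--West problem is to find
$$g_{n,k}(N)=\min\{\partial(\cA)\colon|\cA|=N\}.$$
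For each fixed $k$, this paper solves the problem asymptotically for
all $N$ and exactly for almost all $N$. The basis is an inequality
that holds for every $n$ and $k$:
\begin{equation}\label{eq:main}
\partial(\cA)\ge k(n-\xi)\,|\cA|
\quad\text{if}\quad
|\cA|=\binom\xi k\ge\frac12\binom nk,\quad \xi\ge k\text{ real}.
\end{equation}
Equality holds for a {\it clique}, by which we mean the family of
all $k$-subsets of some set.

Ahlswede and Katona (1978) solved the case $k=2$. Harper (1991,
2004) passed to a continuous limit and attacked it by variational
methods. Ahlswede and Cai (1999) refuted Kleitman's conjectured
solution for $k=3$, and Ahlswede and Cai (2006) solved the continuous
problem for $k=3$ and certain sizes. The limit problem and its
candidate solutions come from these works. For general $k$ there is
an eigenvalue bound, see Bey (2003), and Das, Gan and Sudakov (2016)
have settled families of size $O(n)$ for large $n$. To our knowledge
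inequality (\ref{eq:main}) and the exact solution for almost all
sizes are new for every $k\ge3$.

Our approach resembles that of Hjort and Petrone (2026). They study a
random distribution $F$ through its quantile function $Q$, moving
between the two by the rule that $Q(y)\le x$ exactly when
$y\le F(x)$, and they obtain Lorenz curves and Gini indices by
integrating $Q$. They also use that a Dirichlet process falls into
smaller Dirichlet processes when it is pinned down. A random
$k$-subset of $[n]$ is a discrete version of their non-informative
posterior, and both devices have analogues for it.

Section~2 expresses the boundary of a shifted family as a sum of
integrated quantile functions. On inversion this becomes the Gini
mean difference of the degrees of the points. In Section~3 we compare
this quantity with the variance of the degrees, and find that a
family with small boundary has a point of very low or very high
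degree. Pinning down that point proves (\ref{eq:main}) by induction
in Section~4. Section~5 lets $n$ grow, and covers both the continuous
problem and sparse families. The exact solution for almost all sizes
is reached in Section~6. Section~7 has concluding remarks, including
an account of what remains open, and some calculations are placed in
the Appendix.

\section{The quantile function of a set}

Throughout, $1\le k<n$. A family $\cA$ has size $N$ and density
$p=N/M$, and $q=1-p$. The number $e(\cA)$ of edges inside $\cA$
satisfies $2e(\cA)+\partial(\cA)=k(n-k)N$. We call $\cA$ {\it
optimal} if $\partial(\cA)=g_{n,k}(N)$. A family is optimal if and
only if its complement is.

\subsection{The boundary as an integrated quantile function}

A set $S$ with elements $x_{(1)}<\cdots<x_{(k)}$ has distribution
function $F_S(t)=|S\cap[t]|/k$ and quantile function
$Q_S(y)=x_{(\lceil ky\rceil)}$. A family is {\it shifted} if along
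with $S$ it contains each $T$ with $Q_T\le Q_S$. We use the standard
fact that there is a shifted optimal family of every size; see Harper
(1991) and Ahlswede and Cai (2006).

The number of neighbours that lie below $S$ is its {\it rank}
$\sum_i(x_{(i)}-i)$. For shifted $\cA$, therefore, $e(\cA)$ is the
sum of the ranks of the members, and
\begin{equation}\label{eq:area}
\partial(\cA)=\sum_{S\in\cA}\sum_{i=1}^k(n+1-2x_{(i)})
 =k\sum_{S\in\cA}\int_0^1\{n+1-2Q_S(y)\}\dd y.
\end{equation}
Now sum over the jumps of $F_S$ instead. If $d_t$ is the number of
members containing the point $t$, then $d_1\ge\cdots\ge d_n$, and
(\ref{eq:area}) becomes
$\sum_t(n+1-2t)d_t=\sum_{s<t}(d_s-d_t)$.

For an arbitrary family this survives as an inequality. The edges
that exchange $s$ and $t$ form a matching, and at least $|d_s-d_t|$
of them leave $\cA$. Define the {\it density of the point} $t$ as
$a_t=d_t/\binom{n-1}{k-1}$. The $a_t$ have average $p$, and we have
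shown that
\begin{equation}\label{eq:gini}
\partial(\cA)\ge knM\,G,
\quad\text{where}\quad G=n^{-2}\sum_{s<t}|a_s-a_t|.
\end{equation}

\subsection{Eigenvalue bounds, and pinning down a point}

The Laplacian of $J(n,k)$ has eigenvalues $j(n+1-j)$ for
$0\le j\le\min(k,n-k)$. The eigenspace for $j=1$ is spanned by the
centred indicators of the events $t\in S$; see Brouwer, Cohen and
Neumaier (1989, Section~9.1). Applied to the indicator of $\cA$,
this gives
\begin{equation}\label{eq:gap}
\partial(\cA)\ge nMpq.
\end{equation}
If $W$ is the variance of the projection of that indicator on the
eigenspace $j=1$, then moreover
\begin{equation}\label{eq:gap2}
\partial(\cA)/M\ge nW+2(n-1)(pq-W).
\end{equation}
For a uniformly random $S$, the indicators of $t\in S$ have a
covariance matrix equal to $k(n-k)/\{n(n-1)\}$ times the centring
projection. Their covariances with the indicator of $\cA$ are
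$(k/n)(a_t-p)$. Hence
\begin{equation}\label{eq:W}
W=\frac{k(n-1)}{n-k}\,V,
\quad\text{where}\quad V=n^{-1}\sum_{t=1}^n(a_t-p)^2.
\end{equation}

Next fix a point of density $a$. Let $\cA_0$ consist of the $N_0$
members that avoid it, viewed in $J(n-1,k)$, where its density is
called $p_0$. The other $N_1=akM/n$ members give a family of density
$a$ in $J(n-1,k-1)$, to which (\ref{eq:gap}) applies. The edges
between the two smaller graphs form a bipartite graph with degrees
$k$ and $n-k$. For $k\ge2$ it follows that
\begin{equation}\label{eq:split}
\partial(\cA)\ge\partial(\cA_0)+(n-1)(1-a)N_1+|kN_0-(n-k)N_1|.
\end{equation}
The last term equals $kM|p-a|$.

\subsection{Cliques of real order}

For $0\le N\le M$ define $\xi\ge k-1$ by $\binom\xi k=N$, as in the
Lov\'asz (1979) form of the Kruskal--Katona theorem, and put
$$z=n-\xi,\qquad b_n(N)=kzN,\qquad c(p)=1-p^{1/k}.$$
The {\it excess} of $\cA$ is
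$$\sigma(\cA)=\partial(\cA)-b_n(N)=k(\xi-k)N-2e(\cA).$$
It is zero for cliques, and does not change if unused points are
added to the ground set. The following facts are proved in the
Appendix.

\begin{lemma}\label{l:clique}
{\rm(a)} If $k\ge2$ and $M/2<N<M$, then $b_n(N)<b_n(M-N)$.

{\rm(b)} If $z\le1$, then $q\ge kz/n$, strictly so when $0<z<1$ and
$k\ge2$. If $z\ge1$, then
$$1-\frac{(k-1)(z-1)}{2n-k-1}\le\frac{nq}{kz}\le1.$$

{\rm(c)} One has $z\ge(n-k+1)c(p)$, and for $k\ge3$ also
$z\le(n-1)c(p)$.
\end{lemma}

\section{The Gini mean difference of the degrees}

If the boundary is small, then $G$ is small by (\ref{eq:gini}), while
$V$ is large by (\ref{eq:gap2}). This is possible only if some $a_t$
is far from $p$. The use of the first eigenspace to find an
influential coordinate goes back to Friedgut, Kalai and Naor (2002),
and to Filmus (2016) for Johnson graphs. We need explicit constants,
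and obtain them on the quantile scale, where the Gini mean difference
is linear.

\begin{lemma}\label{l:gini}
Let $Y$ have mean zero and $|Y|\le\Delta$, and put
$G=\half\E|Y-Y'|$, with $Y'$ an independent copy. Then
$\Var\,Y\le G(\Delta+2G)$.
\end{lemma}

\begin{proof}
If $Q$ is the quantile function of $Y$, then
$G=\int_0^1(2u-1)Q(u)\dd u$. Let $\mu=Q(\half)$, and let $Y_+$ and
$Y_-$ be the positive and negative parts of $Y-\mu$, with means
$A_\pm$. Their halved Gini mean differences are
$G_\pm=\int_0^1|2u-1|\{Q(u)-\mu\}_\pm\dd u$, so $G=G_++G_-$. Clearly
$G_\pm\le A_\pm$. On each half of the unit interval the two factors
of the integrand are similarly ordered, and Chebyshev's integral
inequality gives $A_\pm\le2G_\pm$.

Since $Y_\pm$ lies in $[0,\Delta\mp\mu]$, we have
$\Var\,Y_\pm=\half\E(Y_\pm-Y_\pm')^2\le(\Delta\mp\mu)G_\pm$. Also
$\mu=A_--A_+$, and $Y_+$ and $Y_-$ have covariance $-A_+A_-$. Thus
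$$\Var\,Y\le\Delta G+(A_+-A_-)(G_+-G_-)+2A_+A_-.$$
The right side is nondecreasing in each of $A_+$ and $A_-$ as long as
$A_\pm\ge G_\pm$. At $A_\pm=2G_\pm$ it equals $\Delta G+2G^2$.
\end{proof}

\begin{proposition}\label{p:point}
Let $k\ge3$, $p\ge\half$ and $z>1$, and assume
$\partial(\cA)\le1.001\,b_n(N)$. Then there is a point whose density
$a$ satisfies one of the following:
\begin{itemize}
\item[\rm(i)] $a\le p$ and $1-a\ge(k+1)c(p)+0.02$;
\item[\rm(ii)] $a\ge0.8+2.5(p-\half)$ and $a\ge(k+1)c(q)+0.02$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $z>1$ we have $\half\le p<1-k/n$, so $n>2k$. Put
$\Gamma=\partial(\cA)/(knM)$ and $\Delta=\max_t|a_t-p|$. By
(\ref{eq:gini}) and Lemma~\ref{l:gini}, applied to $a_t-p$ for a
random $t$, we have $V\le\Gamma(\Delta+2\Gamma)$. Inserting this in
(\ref{eq:gap2}) and (\ref{eq:W}) gives
$$\Delta\ge\frac{n-k}{n-2}
 \Bigl(\frac{2pq}{k\Gamma}-\frac n{n-1}\Bigr)-2\Gamma.$$
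By assumption $\Gamma\le1.001\,pz/n$. Lemma~\ref{l:clique}(b) now
yields
$$\Delta\ge\frac{n-k}{n-1}
 -\frac{2(n-k)}{2n-k-1}\,\frac{(k-1)(z-1)}{n-2}-\frac{2pz}n-0.005,$$
where the last term absorbs the factor $1.001$. For $k\ge3$ one has
$2(n-k)/(2n-k-1)\le(n-2)/(n-1)$. The first two terms together are
therefore at least $1-(k-1)z/(n-1)$, and Lemma~\ref{l:clique}(c)
gives
\begin{equation}\label{eq:Delta}
\Delta\ge0.995-(k-1+2p)\,c(p).
\end{equation}
Some point has density $p-\Delta$ or $p+\Delta$. The calculation in
the Appendix shows that (\ref{eq:Delta}) implies (i) in the first
case and (ii) in the second.
\end{proof}

\section{The isoperimetric inequality}

We now check that the excess cannot increase when the point just
found is deleted. The notation is that of Section~2.2.

\begin{lemma}\label{l:delete}
Let $k\ge3$ and $N\ge1$. Assume either that a point satisfies
{\rm(i)}, with no restriction on $p$, or that it satisfies {\rm(ii)}
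and that $p\ge\half$, $p_0>\half$ and $n>2k$. Then
$$\sigma(\cA)\ge\sigma(\cA_0)+0.01\,(n-1)N_1.$$
\end{lemma}

\begin{proof}
Write $N_0=\binom{\xi_0}k$. Then
\begin{equation}\label{eq:diff}
b_n(N)-b_{n-1}(N_0)=kzN_1+kN_0\{1-(\xi-\xi_0)\}.
\end{equation}
We use convexity of $\binom\xi k$ for $\xi\ge k-1$, together with the
ratio
$$\rho=N_1\Big/\binom{\xi-1}{k-1}=\frac{a\xi}{pn}.$$

Under (i) we have $\rho\le1$, so $\xi\le\xi_0+1$. Convexity on
$[\xi_0,\xi_0+1]$ gives $N_1\le(\xi-\xi_0)\binom{\xi_0}{k-1}$. On
multiplying by $\xi_0+1-k$, which is at least $\xi-k$, we find
$(\xi-k)N_1\le kN_0(\xi-\xi_0)$. Hence (\ref{eq:diff}) is at most
$kN_0-(n-k)N_1+(k+1)zN_1$. From (\ref{eq:split}) and
Lemma~\ref{l:clique}(c),
$$\sigma(\cA)-\sigma(\cA_0)\ge\{(n-1)(1-a)-(k+1)z\}N_1
 \ge0.02\,(n-1)N_1.$$

Under (ii), write $p=\half+s$. Then $a\ge0.8+2.5s$, which forces
$s\le0.08$. Since $\xi/n\ge2^{-1/3}>0.79$, we have $\rho>1$. Thus
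$\xi_0<\xi-1$, and convexity gives $\xi-\xi_0\ge\rho$. Combining
(\ref{eq:split}) with (\ref{eq:diff}) and dividing by $nN_1=kMa$
leads to
$$\frac{\sigma(\cA)-\sigma(\cA_0)}{nN_1}
 \ge1-2s-(1-a)\Bigl(\frac{2p}a-1+\frac1n\Bigr)
 -\frac{(k+1)z}n-\frac kn(\rho-1).$$
We bound the last three terms in turn. As $2p/a\le1.25$ and $n\ge7$,
the first is at most $0.4(0.2-2.5s)=0.08-s$. The second is at most
$(k+1)c(p)\le0.83-2s$, by (A2) of the Appendix. The condition
$p_0>\half$ says that $(k/n)(a-\half)<s$, and
$\rho-1\le(a-\half)/p$, so the third is at most $2s$. The right side
is thus at least $0.09-s\ge0.01$.
\end{proof}

\begin{proposition}\label{p:main}
Let $1\le k<n$, and let $\cA$ be a family of $k$-subsets of $[n]$
with $|\cA|=\binom\xi k\ge\half\binom nk$. Then
$$\partial(\cA)\ge k(n-\xi)|\cA|,
\quad\text{or equivalently}\quad
2e(\cA)\le k(\xi-k)|\cA|.$$
For $k\ge3$ there is equality if and only if $\cA$ is a clique, or
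$|\cA|=\half\binom nk$ and the complement of $\cA$ is a clique.
\end{proposition}

\begin{proof}
We must show $\sigma(\cA)\ge0$. If $z\le1$ this follows from
(\ref{eq:gap}) and Lemma~\ref{l:clique}(b), whatever the density. For
$k=1$ every family is a clique.

For $k=2$, Ahlswede and Katona (1978) prove that for each size there
is an optimal family such that either it or its complement lies
between $\binom{[m]}2$ and $\binom{[m+1]}2$ for some $m$. A family
between these two has nonnegative excess, by the case $z\le1$ on the
ground set $[m+1]$. Hence
$g_{n,2}(N)\ge\min\{b_n(N),b_n(M-N)\}$, which is $b_n(N)$ by
Lemma~\ref{l:clique}(a).

Let $k\ge3$, and consider first equality when $z\le1$. It requires
$z=0$, where $\cA$ is the full clique, or $z=1$ with equality in
(\ref{eq:gap}). In the latter case $n\ge2k$, and the indicator of
$\cA$ has the form $\sum_{t\in S}w_t$. Differences between the $w_t$
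are $0$ or $\pm1$, so the indicator is $|S\cap T|$ plus a constant,
for some $T$. It takes just two values, so $|T|$ is $1$ or $n-1$.
Thus $\cA$ or its complement is a clique on $n-1$ points, and the
second possibility requires $p=\half$.

The case $z\le1$ covers all $n\le2k$, and we continue by induction on
$n$. Suppose $z>1$ and $\sigma(\cA)\le0$, and take the point given by
Proposition~\ref{p:point}. Assume first that it satisfies (i), in
which case $p_0\ge p$, or that it satisfies (ii) with $p_0>\half$.
Then $\sigma(\cA_0)\ge0$ by induction, and Lemma~\ref{l:delete} gives
$\sigma(\cA)=\sigma(\cA_0)=N_1=0$. So $p_0>\half$, and $\cA=\cA_0$ is
a clique.

There remains case (ii) with $p_0\le\half$. Here the point satisfies
(i) for the complement $\cB$ of $\cA$, and $\cB_0$ has density at
least $\half$. Lemma~\ref{l:clique}(a), Lemma~\ref{l:delete} and
induction give
$$0\ge\sigma(\cA)\ge\sigma(\cB)\ge\sigma(\cB_0)\ge0.$$
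Equality throughout forces $p=\half$ and $\cB=\cB_0$. Then $\cB_0$
has density above $\half$ and zero excess, so it is a clique.
Conversely, the families listed clearly give equality.
\end{proof}

\section{Large-sample analysis}

Define the profile
$$I_k(p)=kh(1-h^{1/k}),\quad\text{where }h=\max(p,1-p).$$
Proposition~\ref{p:main}, applied to $\cA$ or its complement, and
Lemma~\ref{l:clique}(c) show that every family satisfies
\begin{equation}\label{eq:profile}
\partial(\cA)\ge(n-k+1)\,M\,I_k(p).
\end{equation}
For fixed $k$, cliques of density at least $\half$ and their
complements have boundary $nM\{I_k(p)+o(1)\}$.

The function $I_k$ is strictly concave, since this holds on each half
of $[0,1]$ and its right derivative at $\half$ is
$k-(k+1)2^{-1/k}\le0$. It vanishes at $0$ and $1$, with slopes
$\pm1$ there. We extend it to the real line with period one. The
extension is even and $1$-Lipschitz, and
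\begin{equation}\label{eq:subI}
I_k(s+t)\le I_k(s)+I_k(t),
\end{equation}
strictly unless $s$ or $t$ is an integer. For $s,t\in[0,1]$ this
follows from concavity if $s+t\le1$, and otherwise by passing to
$1-s$ and $1-t$. Finally, letting $n$ grow in
Lemma~\ref{l:clique}(a) shows that
\begin{equation}\label{eq:branch}
I_k(p)\le k(1-p)\{1-(1-p)^{1/k}\}\quad\text{for all }p\in[0,1].
\end{equation}

\subsection{The continuous problem and the Dirichlet quantile process}

Let $U=(U_1,\ldots,U_k)$ have independent uniform coordinates, and
let $U'$ be obtained by drawing one coordinate afresh.

\begin{proposition}\label{p:cont}
For each symmetric measurable set $A\subset[0,1]^k$ of volume $p$,
$$k\,\Pr\{U\in A,\,U'\notin A\}\ge I_k(p).$$
If $A$ is also decreasing, then
$\int_A(u_1+\cdots+u_k)\dd u\le\half\{kp-I_k(p)\}$. Both bounds are
attained by $\{\max u_i\le y\}$ when $p\ge\half$, and by
$\{\min u_i\le y\}$ when $p\le\half$.
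\end{proposition}

\begin{proof}
Draw $n$ independent uniform variables, and let $\cA$ consist of the
$k$-sets of indices whose values form a point of $A$. Then $N/M$ and
$\partial(\cA)/\{k(n-k)M\}$ are $U$-statistics with bounded kernels.
They converge in probability to $p$ and $\Pr\{U\in A,U'\notin A\}$,
and (\ref{eq:profile}) gives the first claim. For decreasing $A$,
each one-dimensional section is an interval from $0$ to some $d$, and
$d(1-d)=\int_0^d(1-2u)\dd u$. The left side of the first claim
therefore equals $\int_A\sum_i(1-2u_i)\dd u$, which gives the second.
The equality statements follow by direct integration.
\end{proof}

The second statement is the continuous Kleitman--West problem. To
read it in the setting of Hjort and Petrone (2026, Section~2.4), take
the data points $1,\ldots,k+1$. Their non-informative posterior
quantile process is then $Q(y)=1+\#\{i\colon U_i<y\}$. The
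proposition says that an event of probability $p$ which is increasing
in $Q$ has covariance at least $\half I_k(p)$ with
$\int_0^1Q(y)\dd y$. The bound is attained by $\{Q(y)=k+1\}$ or
$\{Q(y)>1\}$, which correspond to the two end terms of their binomial
weights.

\subsection{Families of all sizes}

Formula (\ref{eq:area}) separates the contributions of the different
quantiles, and this reduces sparse families to dense ones. We put
$I_0=0$.

\begin{proposition}\label{p:sparse}
Fix $k\ge1$ and $0\le j\le k$, and let $n\to\infty$. Assume that
$N\le M$, that $N=o(n^{j+1})$, and that $\lambda=N/\binom nj$ is
bounded away from zero. Then
$$g_{n,k}(N)=nN\Bigl\{k-j+\frac{I_j(\lambda)}\lambda+o(1)\Bigr\}.$$
\end{proposition}

Every sequence of sizes $1\le N\le M/2$ has a subsequence of this
kind, along which the expression in braces stays away from zero. So
$g_{n,k}(N)$ is determined up to a factor $1+o(1)$ for all sizes.

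\begin{proof}
Adding or removing a set changes the boundary by at most $kn$, so a
construction need only have size $N+o(N)$. The case $j=k$ then
follows from (\ref{eq:profile}) and the sentence after it.

Let $j<k$, and let $\cA$ be shifted. If a member has
$x_{(k-j)}>\delta n$, then $\cA$ contains the union of $[k-j-1]$ with
any $(j+1)$-subset of $[k-j,\delta n]$. Since $N=o(n^{j+1})$, this
does not occur if $\delta$ tends to zero slowly enough. For $j=0$ the
claim is now immediate from (\ref{eq:area}).

For $j\ge1$, group the members according to their {\it core} $C$, the
set of the $k-j$ smallest elements. The remaining elements form a
shifted family of $j$-subsets of the interval $(\max C,n]$, which has
length $n-o(n)$. Call this family the {\it fibre} of $C$, and write
its size as $s_C\binom nj$. In (\ref{eq:area}) each element of the
core contributes $n-o(n)$. The other elements contribute the boundary
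of the fibre in its own Johnson graph, up to $o(n)$ per member. By
(\ref{eq:profile}) and the Lipschitz property,
$$\partial(\cA)\ge(k-j)nN+n\binom nj\sum_CI_j(s_C)-o(nN).$$
The $s_C$ sum to $\lambda$, so (\ref{eq:subI}) gives the lower bound.

For the upper bound use the cores $[k-j-1]\cup\{i\}$ with
$i=k-j,k-j+1,\ldots$. Give the first $\lfloor\lambda\rfloor=o(n)$ of
them full fibres, and the next one a shifted optimal fibre of density
$\lambda-\lfloor\lambda\rfloor+o(1)$. This family is shifted and has
size $N+o(N)$, and the same calculation gives its boundary.
\end{proof}

\section{The exact solution for almost all sizes}

To pass from asymptotic to exact statements we need to know that two
small boundaries can be merged at a profit. The proof is the usual
uncrossing argument for cuts, combined with averaging. Extend
$g=g_{n,k}$ to all integers with period $M$. The extension is even,
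since $g(M-t)=g(t)$.

\begin{lemma}\label{l:sub}
For all integers $s$ and $t$,
$$g(s+t)\le g(s)+g(t)-\frac{2\,g(s)g(t)}{k(n-k)M}.$$
\end{lemma}

\begin{proof}
By periodicity and symmetry we may assume $0\le t\le s$ and
$s+t\le M$. We use induction on $t$, the case $t=0$ being trivial.
Take optimal families $\cA$ and $\cB$ of sizes $s$ and $t$. If $X$
counts the edges between $\cA\setminus\cB$ and $\cB\setminus\cA$,
then
$$\partial(\cA\cup\cB)+\partial(\cA\cap\cB)=g(s)+g(t)-2X.$$
Permutations of $[n]$ act transitively on directed edges. If $\cB$ is
permuted at random, the mean of $X$ is therefore
$g(s)g(t)/\{k(n-k)M\}>0$. Choose a copy of $\cB$ for which $X$ is at
least this large. Then $t'=|\cA\cap\cB|$ is less than $t$, and
induction gives $g(s+t)\le g(s+t-t')+g(t')\le g(s)+g(t)-2X$.
\end{proof}

\begin{proposition}\label{p:exact}
Fix $k\ge3$ and $\eps>0$, and let $n$ be sufficiently large. Assume
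$(\half+\eps)\binom nk\le N\le\binom nk$ and that, for an integer
$m$,
$$N=\binom mk+N',\quad\text{where}\quad
 \eps\le N'\Big/\binom m{k-1}\le1-\eps.$$
If $\cB$ is an optimal family of size $N'$ in $J(m,k-1)$, then
$$\cA^*=\binom{[m]}k\cup\{T\cup\{m+1\}\colon T\in\cB\}$$
is optimal in $J(n,k)$. Consequently
$$g_{n,k}(N)=k(n-m)\binom mk+\{kn-(k+1)m-1\}N'+g_{m,k-1}(N').$$
\end{proposition}

\begin{proof}
The formula follows from the first claim, since
$e(\cA^*)=\half k(m-k)\binom mk+(m+1-k)N'+e(\cB)$. We may take $\cB$
shifted. Let $\cA$ be a shifted optimal family of size $N$. It
suffices to prove that
$\binom{[m]}k\subset\cA\subset\binom{[m+1]}k$. Suppose this fails
along a sequence with $n\to\infty$; we pass to subsequences whenever
convenient. Write $g=g_{m,k-1}$, $M'=\binom m{k-1}$ and $\pi=N'/M'$,
and note that $m/n\ge2^{-1/k}>0.79$ for large $n$.

\smallskip
{\it Step 1: $\cA$ differs from $\binom{[m]}k$ in $o(n^k)$ sets.}
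The family $\cA^*$ is within $O(n^{k-1})$ sets of a clique, so
$\sigma(\cA)\le\sigma(\cA^*)=O(n^k)$. Fix a small $\gamma>0$. Delete
points one at a time, as long as the density is in
$[\half+\half\eps,1-\gamma]$ and at least $n/2$ points remain. In
this range the clique bound is of order $n^{k+1}$, so a family with
excess $O(n^k)$ meets the conditions of Proposition~\ref{p:point}. We
delete the point it provides. The density changes by $O(1/n)$ and so
stays above $\half$.

By Lemma~\ref{l:delete}, each deletion lowers the excess by at least
$0.01(n/2-1)$ times the number of sets lost. By
Proposition~\ref{p:main} the excess stays nonnegative. Only
$O(n^{k-1})$ sets are therefore lost altogether. The density never
falls below $p-o(1)$, nor the number of points below $m-o(n)$, and
the process can stop only because the density exceeds $1-\gamma$.

Thus all but $O(n^{k-1})$ members of $\cA$ lie within a set $T$ with
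$\binom{|T|}k\le N/(1-\gamma)$. Since $\cA$ is shifted, $T$ may be
replaced by the initial segment of the same length. As $\gamma$ is
arbitrary, the claim follows.

\smallskip
{\it Step 2: the difference is $O(n^{k-1})$.}
Let layer $i$ consist of the members with largest element $i$, viewed
as a family in $J(i-1,k-1)$. Call its size $L_i$, its density
$\theta_i$ and its boundary $\partial_i$. The $\theta_i$ are
nonincreasing. Indeed, the part of layer $i+1$ inside $[i-1]$ has
density at least $\theta_{i+1}$ and is contained in layer $i$, both
by shiftedness. Each member of layer $i$ has $i-k$ neighbours in
lower layers, whence
$$2e(\cA)=\sum_i\{(k+1)(i-k)L_i-\partial_i\}.$$
For a reference level $r$, let $t_i$ be the number of sets missing
from layer $i$ if $i\le r$, and let $t_i=L_i$ if $i>r$. Define the
{\it cost}
\begin{equation}\label{eq:cost}
K_r(\cA)=\sum_i\{\partial_i-(k+1)\,|i-r-1|\,t_i\}.
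\end{equation}
Then $2e(\cA)+K_r(\cA)$ is the same for all shifted families of size
$N$. By optimality,
\begin{equation}\label{eq:budget}
K_r(\cA)\le K_r(\cA^*)\le g(N')=O(n^k).
\end{equation}

Take for $r$ the last index with $\theta_r\ge\half$. By Step~1,
$r=m+o(n)$. Let $\delta$ tend to zero slowly. No set is missing from
a layer $i<r-\delta n$, for otherwise all $k$-subsets of $(i,r]$
would be missing. Also $\theta_i=o(1)$ for $i>r+\delta n$, by Step~1
and monotonicity.

For $|i-r|\le\delta n$, (\ref{eq:gap}) gives
$\partial_i\ge(i-1)t_i/2$. For $i>r+\delta n$ it gives
$\partial_i\ge\{1-o(1)\}\,i\,t_i$, while
$(k+1)(i-r)/i\le(k+1)c(\half)+o(1)\le0.83+o(1)$ by (A2). In both
cases term $i$ of (\ref{eq:cost}) is at least $0.1\,nt_i$. So
$\sum_it_i=O(n^{k-1})$ by (\ref{eq:budget}), and a comparison of
sizes gives $r=m+O(1)$.

\smallskip
{\it Step 3: lower bounds for the cost.}
From now on $r=m$. Let $D$ be the number of sets missing from
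$\binom{[m]}k$, and $E$ the number of members with largest element at
least $m+2$. Both are $O(n^{k-1})$, and $N'=L_{m+1}+E-D$. Call layer
$i$ {\it near} if $|i-m|\le\delta n$, and call a member {\it far} if
its largest element exceeds $m'=\lfloor m+\delta n\rfloor$. Only near
layers and far members contribute to the cost.

By Proposition~\ref{p:sparse} and the Lipschitz property of the
profiles, $g_{i-1,k-1}(t)=g(t)+o(nt)$, uniformly over near $i$ and
$1\le t\le\binom{i-1}{k-1}$. Hence
\begin{equation}\label{eq:near}
\text{a near layer costs at least }g(t_i)-o(nt_i).
\end{equation}

For the far members, choose any $j\le k-1$ with $E=o(n^{j+1})$, and
let $\delta$ tend to zero slowly enough for this $j$. If $j=0$ there
are no far members. If $j\ge1$, each has $x_{(k-j)}\le\delta n$.
Otherwise $\cA$ would contain every union of $[k-j-1]$, a $j$-subset
of $[k-j,\delta n]$ and a point of $[m+2,m']$, and there are more
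than $E$ of these.

Group the far members by their core $C$ of $k-j$ smallest elements,
and write the size of a fibre as $s\binom mj$. Add to the fibre all
$j$-subsets of $(\max C,m']$, an interval of length $m_C=m+o(n)$. The
result is a shifted family of $j$-subsets of $(\max C,n]$. The added
clique alone has density at least $2^{-j/k}-o(1)>\half$, so $s$ is
bounded away from one and Proposition~\ref{p:main} applies. If the
enlarged family has size $(1+s')\binom{m_C}j$, then
$s'=\{1+o(1)\}s$, and its real order $\xi$ is at most
$m_C(1+s')^{1/j}$. After subtracting the ranks in the clique, twice
the sum of ranks in the fibre is found to be at most
$$j\,m_C\binom{m_C}j\{(1+s')^{1+1/j}-1\}.$$

By (\ref{eq:area}) applied to its layer, a far member $S$ contributes
$(k+1)(m+1)-2\sum_{x\in S}x$ to (\ref{eq:cost}). Up to $o(n)$, this
is $(k+1)m$ minus twice its rank in the fibre. Therefore
\begin{equation}\label{eq:far}
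\text{a far fibre costs at least }
 m\binom mj\{(k-1-j)s+H_j(s)-o(s)\},
\end{equation}
uniformly, where $H_j(s)=(j+2)s-j\{(1+s)^{1+1/j}-1\}$. From
(\ref{eq:branch}),
\begin{equation}\label{eq:HI}
H_j(s)-I_j(s)\ge(j+1)\int_{-s}^s\{1-(1+u)^{1/j}\}\dd u\ge0
 \quad\text{for }0\le s\le1.
\end{equation}
The last inequality holds by concavity, and is strict if $j\ge2$ and
$s>0$.

\smallskip
{\it Step 4: $D+E=o(n^{k-1})$.}
Use Step~3 with $j=k-1\ge2$, and write $I=I_{k-1}$. Call the near
layers and the far fibres {\it pieces}. Give layer $i$ the size
$-t_i/M'$ if $i\le m$ and $t_i/M'$ if $i>m$, and give a far fibre its
size $s$. These sizes $s_\nu$ sum to $\pi$, and $\sum|s_\nu|=O(1)$.
By (\ref{eq:budget})--(\ref{eq:HI}), (\ref{eq:profile}) and
Proposition~\ref{p:sparse},
\begin{equation}\label{eq:pieces}
\sum_\nu I(s_\nu)+\sum_{\nu\text{ far}}\{H_{k-1}(s_\nu)-I(s_\nu)\}
 \le I(\pi)+o(1).
\end{equation}

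All terms of the first sum except the largest must add up to $o(1)$.
If not, split the pieces into two groups, in each of which
$\sum I(s_\nu)$ stays away from zero. Let $v$ and $v'$ be their total
sizes. By (\ref{eq:subI}) and (\ref{eq:pieces}), $I(v)$ and $I(v')$
then stay away from zero, while $I(v)+I(v')\le I(v+v')+o(1)$. This
contradicts the strict form of (\ref{eq:subI}), by continuity and
periodicity.

The exceptional piece thus has size $\pi+o(1)$ modulo one. It is not
a far fibre, because (\ref{eq:HI}) is strict. So it is a layer $i_0$
of density $\pi+o(1)$. Now $I(s)$ is at least a constant times the
distance from $s$ to the integers. The layer densities are monotone,
and the sizes of far fibres are bounded away from one. It follows
that $o(n^{k-1})$ sets are missing below layer $i_0$, and that
$o(n^{k-1})$ members lie above it. Hence
$N=\binom{i_0-1}k+\{\pi+o(1)\}M'$, which forces $i_0=m+1$.

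\smallskip
{\it Step 5: $D=E=0$.}
If $E>0$, use Step~3 again, now with the $j$ for which
$E=o(n^{j+1})$ and $E/n^j$ stays away from zero. Let $E'$ be the
number of far members. By (\ref{eq:far}), (\ref{eq:HI}) and
(\ref{eq:subI}) they cost at least $g(E')-o(nE)$. This is trivial if
$E'=o(E)$, and otherwise follows from Proposition~\ref{p:sparse}. Add
the near layers by (\ref{eq:near}), and use the subadditivity
contained in Lemma~\ref{l:sub}. Whether or not $E>0$,
(\ref{eq:budget}) gives
$$g(L_{m+1})+g(D)+g(E)\le g(N')+o\{n(D+E)\}.$$
Layer $m+1$ has density $\pi+o(1)$. By (\ref{eq:gap}) and
Lemma~\ref{l:sub} there is therefore a constant $\eta\in(0,1)$ with
$$g(N')\le g(L_{m+1})+(1-\eta)g(E-D)
 \le g(L_{m+1})+(1-\eta)\{g(D)+g(E)\}.$$
Thus $g(D)+g(E)=o\{n(D+E)\}$. But (\ref{eq:gap}) and Step~4 give
$g(D)+g(E)\ge m(D+E)/2$. So $D=E=0$ for large $n$, contrary to our
supposition.
\end{proof}

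The proposition gives a recipe. Replace $N$ by $M-N$ if it is below
$M/2$, split off the largest clique, and repeat with the remainder
$N'$ in $J(m,k-1)$. After $k-2$ rounds the theorem of Ahlswede and
Katona finishes the job. In each round the conditions fail for at
most a proportion $4\eps+o(1)$ of the sizes, and $\eps$ is arbitrary.
This proves the following.

\begin{corollary}
For each fixed $k\ge3$, the recipe yields an optimal family, and the
exact value of $g_{n,k}(N)$, for all but $o(n^k)$ of the sizes
$0\le N\le\binom nk$.
\end{corollary}

\section{Concluding remarks}

We close with one more consequence and with the limits of what has
been proved.

\medskip
{\it The isoperimetric constant.}
Since (\ref{eq:profile}) holds for all $n$ and $k$, it may be used
when $k$ grows. For $3\le k=o(n)$, the minimum of
$\partial(\cA)/|\cA|$ over $1\le|\cA|\le M/2$ is
$\{1+o(1)\}\,nk(1-2^{-1/k})$. The lower bound follows from concavity
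of $I_k$, and the upper bound from the complement of the smallest
clique of density at least $\half$. The factor $k(1-2^{-1/k})$ tends
to $\log2$, whereas (\ref{eq:gap}) gives only $\half$.

\medskip
{\it The exceptional sizes.}
We have not determined $g_{n,k}(N)$ exactly for every $N$, and some
restriction in Proposition~\ref{p:exact} is necessary. The following
example is in the spirit of Ahlswede and Cai (1999). Take $k=3$ and
$N=\binom m3+2m-1$, with $m$ large and $n\ge m+2$. An optimal graph
$\cB$ then consists of all edges meeting $\{1,2\}$, together with
$\{3,4\}$ and $\{3,5\}$. One may instead add to the clique all
triples that contain $1$ and have largest element $m+1$ or $m+2$.
This family has the same size as $\cA^*$, and its sum of ranks is
larger by $m-8$.

\medskip
{\it Further problems.}
Propositions~\ref{p:sparse} and~\ref{p:exact} keep $k$ fixed, and do
not cover small families when $k$ is proportional to $n$. One may
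also ask for the largest number of pairs of members that meet in
exactly $t$ points, for $t<k-1$. That count is not linear in the
quantile functions, and our argument does not apply to it.

\section*{Appendix: various proofs}

{\it Proof of Lemma~\ref{l:clique}.}
(a) Regard $b_n$ as a function of a real argument $t=\binom\xi k$.
Its derivative is
$$b_n'(t)=k\Bigl\{n-\xi-\Bigl(\sum_{i=0}^{k-1}\frac1{\xi-i}\Bigr)^{-1}\Bigr\}.$$
The harmonic mean is increasing and concave, and $\xi$ is strictly
concave in $t$, so $b_n'$ is strictly convex. Hence
$b_n'(t)+b_n'(M-t)$ is strictly increasing on $[M/2,M)$. The function
$b_n(t)-b_n(M-t)$ is thus strictly convex on $[M/2,M]$, and it
vanishes at both ends.

(b) With $P(\xi)=\binom\xi k$, consider
$\phi(z)=q/z=M^{-1}\int_0^1P'(n-uz)\dd u$. It is convex and
nonincreasing, and strictly decreasing if $k\ge2$. We have
$\phi(1)=k/n$, and by Jensen's inequality
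$$\phi'(1)=\frac{n-k}n\sum_{i=1}^k\frac1{n-i}-\frac kn
 \ge-\frac kn\,\frac{k-1}{2n-k-1}.$$
The claims follow by comparing $\phi$ with its value and with its
tangent at $z=1$.

(c) Here $p=\prod_{i=0}^{k-1}\{1-z/(n-i)\}$. The smallest factor
gives the first bound. The arithmetic-geometric mean inequality and
Jensen's inequality give $p^{1/k}\le1-z/\{n-(k-1)/2\}$, and hence the
second. \qed

\medskip
{\it Bounds for $c(p)$.}
Let $k\ge3$ and $L=\log(1/p)$. From $1-e^{-y}\le y/(1+y/2)$ we get
$c(p)\le L/(k+L/2)$. Consequently
$$(k+u)\,c(p)\le L\max\Bigl\{1,\frac{3+u}{3+L/2}\Bigr\}
 \quad\text{for }u\ge0. \eqno({\rm A1})$$
In particular $(k+1)c(p)$ is at most $1.06$, $0.83$ and $0.63$ at
$p=0.4$, $0.5$ and $0.6$, and $(k+0.2)c(0.6)\le0.511$. Since $c$ is
convex,
$$(k+1)\,c(\half+s)\le0.83-2s\quad\text{for }0\le s\le0.1.
 \eqno({\rm A2})$$
For $p\ge\half$ we have $L\le1.4q$ and $p\ge L/2$, so (A1) gives
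$$p+2(k+p)\,c(p)\le1-q+\frac{2.8\,q(4-q)}{3+0.7q}\le1.97.
 \eqno({\rm A3})$$
The last step amounts to $7.521q-3.5q^2\le2.91$. The left side is
increasing for $q\le\half$, and the inequality holds at $q=\half$.

\medskip
{\it End of the proof of Proposition~\ref{p:point}.}
If $a=p-\Delta$, then (\ref{eq:Delta}) and (A3) give
$$1-a\ge1.995-p-(k-1+2p)c(p)\ge(k+1)c(p)+0.025,$$
which proves (i).

Let $a=p+\Delta$. From $c(p)\le L/k$ we have
$(k-1+2p)c(p)\le\frac23(1+p)L$, so
$$a\ge0.995+p-\tfrac23(1+p)\log(1/p).$$
The right side is increasing and concave in $p$. It exceeds $0.8$ at
$p=0.5$ and $1.05$ at $p=0.6$. Since $a\le1$ we must have $p<0.6$,
and concavity gives $a\ge0.8+2.5(p-\half)$.

By (\ref{eq:Delta}), the other half of (ii) follows if
$$\psi(p)=q+(k-1+2p)c(p)+(k+1)c(q)\le1.975
 \quad\text{for }0.5\le p\le0.6.$$
We have $\psi(0.5)\le1.97$ by (A3), and
$\psi(0.6)\le0.4+0.511+1.06=1.971$. As $q\le p$, we have
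$c''(q)\ge c''(p)$, and so
$$\psi''(p)\ge2(k+p)c''(p)+4c'(p)
 =k^{-2}p^{1/k-2}\{2(k+p)(k-1)-4kp\}\ge0.$$
Thus $\psi$ is convex, and the bound holds on the whole interval.
\qed

\end{document}
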